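# A 20/11-approximation for maximin support with proportional justified representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximin support objective measures how well a committee elected from approval ballots prevents the overrepresentation of minorities. Cevallos and Stewart gave a 3.15-approximation for it that satisfies proportional justified representation (PJR) and can be verified in linear time. They also placed the best polynomial-time factor between 1.2 and 2. We give a randomized polynomial-time rule that satisfies PJR and achieves factor $20/11<1.82$. Its output passes a linear-time test certifying PJR and factor 2. We also show that factors below $e/(e-1)\approx1.58$ are NP-hard to achieve, and that every larger factor is achievable in fixed-parameter time in the committee size.

## 1 Introduction

A committee is vulnerable if some of its seats, taken together, are approved by little vote strength per seat. The maximin support objective [10] asks for the committee whose most vulnerable set of seats is as well supported as possible. Cevallos and Stewart [4] identified it as the security objective for electing validators in Nominated Proof-of-Stake, and paired it with PJR, which protects minorities against underrepresentation.

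**Earlier work.** The Phragmms rule of [4] satisfies PJR and is a 3.15-approximation, and both facts can be checked on its output in linear time. The same paper shows that the greedy rule MMS of [10] is a 2-approximation, that factors below 1.2 are NP-hard, and asks to close this gap. Brill and Peters [3] showed that factor 2 is retained when MMS completes any affordable committee. We know of no published polynomial-time factor below 2.

**Our contribution.** Our main result goes below this factor on all instances.

**Theorem 1.** *There is a randomized polynomial-time rule whose output always satisfies PJR and, with high probability, is a $20/11$-approximation for maximin support.*

The factor that can be verified also improves, from 3.15 to 2.

**Theorem 2.** *There is a linear-time test on an instance, a solution and a certificate such that every accepted solution satisfies PJR and is a 2-approximation. The rule of Theorem 1 always outputs a solution and certificate that are accepted.*

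Finally, we raise the hardness bound, and match it when the running time may depend exponentially on the committee size $k$.

**Theorem 3.** *For every constant $\varepsilon>0$, approximating maximin support within $e/(e-1)-\varepsilon$ is NP-hard. A randomized algorithm achieves factor $e/(e-1)+\varepsilon$ and PJR in time $2^{O(k^3/\varepsilon^2)}$ times a polynomial in the input size.*

**Organization of the paper and technical overview.** Section 2 fixes notation, and Sections 3, 4 and 5 prove Theorems 3, 1 and 2 respectively. The flow arguments and one calculation are in the appendices.

Our rule runs a local search on the Shapley values of a flow game and completes the result greedily. The search is non-oblivious in the sense of [7]. It converges thanks to the potential of Hart and Mas-Colell [8], which for coverage functions is the PAV score used in [2].

One such round can fail, because a chosen candidate may nearly duplicate an optimal member while also taking a little support from others. We therefore *freeze* chosen candidates at random for later rounds, where they claim only the support they need, and we release those that get trapped. Every failed round increases, in expectation, a bounded measure of agreement between the frozen set and an unknown optimum.

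## 2 Preliminaries

An instance consists of a bipartite approval graph $(N\cup C,E)$ without isolated vertices, positive integer vote strengths $s_n$, and a committee size $k$. Let $N_c$ be the set of voters approving $c$, let $N(B)=\bigcup_{c\in B}N_c$, and let $s(\cdot)$ denote total strength. We write $x^+=\max(x,0)$.

A vector $w\in\mathbb R_{\ge0}^E$ is *feasible* if $\sum_cw_{nc}\le s_n$ for all $n$. It gives $c$ the *support* $\sum_nw_{nc}$. The largest support that all members of a set $A$ can receive simultaneously is [4, Theorem 7]
$$\operatorname{supp}(A)=\min_{\emptyset\ne B\subseteq A}\frac{s(N(B))}{|B|},\tag{1}$$
with $\operatorname{supp}(\emptyset)=\infty$. Let OPT be the maximum of (1) over sets of size $k$.

A committee satisfies *PJR* if, for every integer $r\ge1$, any voter group with strength at least $r\,s(N)/k$ and $r$ commonly approved candidates collectively approves at least $r$ committee members. We obtain it from the following result.

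**Lemma 4** ([4, Theorem 3]). *Any solution $(A,w)$ can be efficiently turned into one whose least support is no smaller and which passes a linear-time test implying PJR.*

We use the standard fact that achievable support vectors form a polymatroid. For capacities $d\in\mathbb R^C_{\ge0}$, let $f(d)$ be the largest total support when each $c$ receives at most $d_c$. This is a maximum flow value. Unspecified capacities are zero.

## 3 Analysis of maximin support

*Proof of Theorem 3.* Feige's reduction [5, Section 5] (see also [6]) shows that, given sets of size $m/k$ in a universe of size $m$, it is NP-hard to distinguish two cases: some $k$ of the sets partition the universe, or any $k$ of them cover at most $(1-1/e+\varepsilon)m$ elements. Take the elements as unit voters and the sets as candidates. By (1), $\mathrm{OPT}=m/k$ in the first case and $\mathrm{OPT}\le(1-1/e+\varepsilon)m/k$ in the second.

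The algorithm combines color coding [1] with a perceptron-style mistake bound [9]. Scale strengths so that a guessed target is $1\le\mathrm{OPT}$. Partition $C$ randomly into $C_1,\dots,C_k$. With probability at least $e^{-k}$, each $C_i$ contains one member $o_i$ of a fixed optimal committee.

Put $\langle u,v\rangle=\sum_ns_nu_nv_n$. Let $U$ be the polytope of tuples $(u_1,\dots,u_k)$ of nonnegative vectors with $\sum_iu_i\le\mathbf 1$ and $\langle u_i,\mathbf 1\rangle=1$. The optimum yields $y\in U$ with $y_i$ supported on $N_{o_i}$. For $B\subseteq\{1,\dots,k\}$ define, with coordinatewise products,
$$\operatorname{cov}_B(z)=\Big\langle\mathbf 1,\ \mathbf 1-\prod_{i\in B}(\mathbf 1-z_i)\Big\rangle .$$
Every $u\in U$ has $\operatorname{cov}_B(u)\ge(1-1/e)|B|$, since $1-e^{-x}\ge(1-1/e)x$ on $[0,1]$.

Start from any $u\in U$ and set $z=u$. For $i=1,\dots,k$, let $h_B=\mathbf 1-\prod_{j\in B\setminus\{i\}}(\mathbf 1-z_j)$. Search by linear programming for $c_i\in C_i$ and $v\in[0,1]^N$ supported on $N_{c_i}$ such that
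$$\langle v,\mathbf 1\rangle=1,\qquad\langle v-u_i,h_B\rangle\le\varepsilon\quad\text{for all }B\ni i,$$
and set $z_i=v$. This lowers $\operatorname{cov}_B(z)$ by at most $\varepsilon$, and only if $i\in B$. If all steps succeed, (1) gives $\operatorname{supp}(\{c_1,\dots,c_k\})\ge1-1/e-\varepsilon$.

If step $i$ fails, then $\langle y_i-u_i,h_B\rangle>\varepsilon$ for some $B$. Branch over $B$, add $(\varepsilon/k)h_B$ to $u_i$, project onto $U$, and restart. As $\|h_B\|^2\le k$, the correct branch lowers $\|y-u\|^2$ by at least $\varepsilon^2/k$. This quantity starts at no more than $2k$, so depth $O(k^2/\varepsilon^2)$ suffices, even if we round to polynomially many bits before each projection. Binary search on the target, repetition, and Lemma 4 finish the proof. ∎

## 4 A new election rule

Fix a rational target $\tau>0$ and scale strengths so that $\tau=20$. Call a candidate set $W$ *viable* if $\operatorname{supp}(W)\ge11$. Assuming $\tau\le\mathrm{OPT}$, we seek a viable set of size $k$.

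### 4.1 Searching, completing and freezing

Given a viable set $F$ of *frozen* candidates, define for $R\subseteq C\setminus F$
$$g(R)=f(11\text{ on }F,\ 20\text{ on }R)-11|F|.$$
For $A\subseteq C\setminus F$, give the members independent uniform arrival times $p_a\in[0,1]$. Let $M_a\in[0,20]$ be the increase in $g$ when $a$ joins the earlier arrivals. The *Shapley value* of $a$ is $\varphi_a(A)=\mathbb E M_a$.

For every arrival order, the supports $(M_a)$ on $A$ and 11 on $F$ are jointly achievable. By averaging, the same holds for $(\varphi_a)$.

**Algorithm 1.** Start with $F=\emptyset$ and perform up to $k$ rounds of the following steps.

1. Find a set $A\subseteq C\setminus F$ of *active* candidates with $\varphi_a(A)\ge11$ for all $a\in A$, and $\varphi_c(A+c)\le11+1/k$ for all $c\notin F\cup A$.
2. Extend the viable set $F\cup A$ greedily to a maximal viable set $W$. If $|W|\ge k$, return any $k$ of its members.
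3. Call $c\in F$ *trapped* if raising its capacity does not increase $f(13\text{ on }F,\ 20\text{ on }A)$. Remove all trapped members from $F$. Add each $a\in A$ to $F$ independently with probability
$$\rho_a=\frac{(\varphi_a(A)-10)^2}{120}.$$

To implement step 1, estimate Shapley values within $\eta=1/(5k)$ by sampling arrival orders. Starting from $A=\emptyset$, insert a candidate whose estimate exceeds $11+4\eta$, or delete one whose estimate is below $11+\eta$, as long as possible.

Let $A_p$ contain each member of $A$ independently with probability $p$. The potential $\Phi(A)=\int_0^1\mathbb E[g(A_p)]\,dp/p$ satisfies $\Phi(A)-\Phi(A-a)=\varphi_a(A)$ and $\Phi(A)\le20|C|$. Each move raises $\Phi(A)-(11+2.5\eta)|A|$ by at least $\eta/2$, so there are $O(k|C|)$ moves. We abort if inaccurate estimates cause more moves than this bound allows, or produce a nonviable $F\cup A$.

### 4.2 Failed rounds make progress

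For the analysis only, split voters into *atoms* of equal strength, refined whenever needed so that all amounts below consist of whole atoms. Let $V_c$ be the set of atoms approving $c$. Fix an optimal committee $O$ and disjoint *cells* $Q_o\subseteq V_o$ of strength 20, one for each $o\in O$.

An *ownership* matches some members of $F$ to distinct cells, where $c$ may own $Q$ only if $q_c:=s(V_c\cap Q)>11$. Each owner scores $q_c-13$, and every other member of $F$ scores $-6$. Let $\Psi(F)$ be the maximum total score. Then $\Psi(\emptyset)=0$ and $\Psi(F)\le7k$.

**Lemma 5.** *If step 2 does not return, then step 3 increases $\Psi$ by at least 25 in expectation.*

Fix such a round and write $\varphi_a=\varphi_a(A)$. Among optimal ownerships, choose one in which the most members of $O$ own their own cells. The cell of each $o\in O\cap F$ then has an owner, since otherwise $o$ could move to it.

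**An averaged assignment.** An *assignment* gives members $x$ disjoint sets $H_x\subseteq V_x$. Atoms that nobody holds are *free*.

Take a maximum flow for capacities 11 on $F$ and 20 on $A$ that saturates $F$. Raise the capacities on $F$ to 13 and augment to a maximum flow. Each $c\in F$ now has support $11+t_c$ with $0\le t_c\le2$, and $t_c=2$ if $c$ is untrapped.

Contraction in a polymatroid does not depend on the chosen base. Hence the supports $11+t_c$ are achievable together with $(M_a)$, for every arrival order. Choose an assignment for each order, split every atom into $|A|!$ equal parts, and use one order on each part. Call the result $H$. It is a maximum flow for the raised capacities, gives $A$ total support $g(A)$, and satisfies
$$s(H_a)=\varphi_a,\qquad s(H_a\cap Q)\le\mathbb E\min\{M_a,\ s(V_a\cap Q)\}\tag{2}$$
for every $a\in A$ and cell $Q$. Put
$$t_a=\varphi_a-11,\qquad\gamma_a=\mathbb E[(1-p_a)M_a].$$

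**Targets.** We associate at most one cell, and a number $\lambda_a\ge11$, with each $a\in A$.

- If $a\in O$, its *target* is $Q_a$, and $\lambda_a=\varphi_a$.
- If $a\notin O$ and $s(H_a\cap Q_o)>11$ for some $o\in O\setminus A$, its target is $Q_o$, and $\lambda_a=s(H_a\cap Q_o)$.
- Otherwise $a$ has no target, and $\lambda_a=11$.

Distinct members have distinct targets. If $a$ has target $Q$, put $q_a=s(V_a\cap Q)>11$. By (2), $\lambda_a\le\mathbb E\min(M_a,q_a)$.

Call $a$ an *heir* if it has a target that is unowned or has a trapped owner. Call it *plain* otherwise. Define charges $\alpha_x,\beta_x$ as follows, where $\beta_a=\max\{11-t_a,\ \min(9,\lambda_a-t_a)\}$ for active $a$.

| Member | $\alpha_x$ | $\beta_x$ |
|---|---|---|
| untrapped $c\in F$ | $9$ | $11-t_c=9$ |
| trapped non-owner $c$ | $11$ | $11-t_c$ |
| trapped owner $c$ | $9-(q_c-11-t_c)/2$ | $11-t_c$ |
| plain $a\in A$ | $\gamma_a-(\lambda_a-11)/2$ | $\beta_a$ |
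| heir $a\in A$ | $\gamma_a$ | $\beta_a$ |

The next two lemmas say that steps 1 and 2 can only stop when the charges are large. They are proved in Appendix A.

**Lemma 6.** $9k-1\le\sum_{x\in F\cup A}\alpha_x$.

**Lemma 7.** $9k\le22\,|W\setminus(F\cup A)|+\sum_{x\in F\cup A}\beta_x$.

The freezing probability is chosen to satisfy the following inequalities, proved in Appendix B.

**Lemma 8.** *(a) Every $a\in A$ has $2\gamma_a+11-t_a\le27-6\rho_a$. (b) If $a$ has a target, then $2\gamma_a+\min(9,\lambda_a-t_a)\le27+\rho_a(q_a-13)$.*

*Proof of Lemma 5.* Build an ownership for the new frozen set: untrapped owners keep their cells, and newly frozen heirs own their targets. We claim that the expected change in score due to each $x\in F\cup A$ is at least $2\alpha_x+\beta_x-27$.

- For an untrapped member, both quantities are 0.
- For a trapped non-owner, the change is $6\ge22+(11-t_c)-27$.
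- For a trapped owner, both quantities are $13-q_c$.
- For a plain member, the expected change is $-6\rho_a$. Use $\beta_a\le\lambda_a-t_a$ and Lemma 8(a).
- For an heir, the expected change is $\rho_a(q_a-13)\ge-6\rho_a$. Use both parts of Lemma 8.

By Lemmas 6 and 7, the total is at least $27k-2-27|W|\ge25$. ∎

*Proof of Theorem 1.* Using estimates changes each $\rho_a$ by at most $\eta$, where estimates are clipped to $[11,20]$. More precisely, the change is at most $\eta/6$. Scores have absolute value at most 7, and $|A|<k$ in a failed round, so the expected gain remains at least 24.

Consider the idealized run in which every inaccurate estimate is replaced by the exact value. As $\Psi\le7k$, its expected number of failed rounds is at most $7k/24$. So all $k$ rounds fail with probability at most $7/24$. By Hoeffding's inequality, polynomially many samples make the actual run coincide with the idealized one with probability at least $9/10$. Algorithm 1 therefore succeeds with probability at least $1/2$ whenever $\tau\le\mathrm{OPT}$, and repetition makes failure exponentially unlikely.

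In the original scale, binary search on $\tau$ now yields, with high probability, a committee $S$ with
$$\operatorname{supp}(S)\ge\tfrac{11}{20}\Big(\mathrm{OPT}-\tfrac1{20k^2}\Big).$$
By (1), both $\operatorname{supp}(S)$ and OPT have denominators at most $k$. Hence $\operatorname{supp}(S)\ge\frac{11}{20}\mathrm{OPT}$.

The rule keeps the better of $S$ and the MMS committee, computes an optimal $w$ for it, and applies Lemma 4. ∎

## 5 Verifying the solution

*Proof of Theorem 2.* The certificate consists of a number $t>0$, a set $X\subseteq C$ and prices $\pi\in[0,1]^N$. The verifier runs the PJR test of Lemma 4, checks that the solution is feasible with $k$ members of support at least $t$, and checks two conditions:

1. every $c\notin X$ has $\sum_{n\in N_c}s_n(1-\pi_n)\le t$, or has $\pi_n\ge1/2$ for all $n\in N_c$;
2. $\sum_ns_n\pi_n<t\,(k-|X|)$.

This takes time $O(|E|)$. Suppose a feasible $w^*$ gave $k$ candidates support at least $2t$. By condition 1, each of them outside $X$ would have $\sum_n\pi_nw^*_{nc}\ge t$, contradicting condition 2. So acceptance implies $\mathrm{OPT}<2t$.

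To build a certificate, recall that MMS starts from $A=\emptyset$ and repeatedly adds the candidate $c$ maximizing $\operatorname{supp}(A+c)$. Let $t$ be the value of its output, and let $A$ be its last partial committee with $\operatorname{supp}(A)>t$. Then $|A|<k$. By (1), each $c\notin A$ has a set $B\subseteq A$ with
$$s(N(B+c))\le t(|B|+1).\tag{3}$$

Compute a balanced vector $w$ for $A$ [4, Lemma 4 and Appendix A]. Such a vector maximizes the least of the member supports $\ell_a$. In it, each voter $n$ approving some member gives all her strength to her approved members of least support, whose support we denote by $\ell(n)$. For other voters put $\ell(n)=\infty$.

Let $X=\{a\in A:\ell_a>2t\}$. Set $\pi_n=t/\ell(n)$ if $\ell(n)\le2t$, and $\pi_n=0$ otherwise. Each $a\in A\setminus X$ has $\sum_n\pi_nw_{na}=t$, and all its approvers have price at least $1/2$. The total $\sum_ns_n\pi_n$ is $t(|A|-|X|)$, which gives condition 2.

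For $c\notin A$, inequality (3) gives $\sum_{a\in B}(\ell_a-t)\le t$. All terms are positive, so $B\cap X=\emptyset$. Therefore
$$\sum_{n\in N_c}s_n(1-\pi_n)\le s(N(B+c))-t|B|\le t.\qquad∎$$

## 6 Conclusions and open questions

Maximin support can be approximated within $20/11$ in randomized polynomial time, together with PJR, while factors below $e/(e-1)$ are NP-hard. We have not closed this gap. Theorem 3 suggests $e/(e-1)$ as the threshold, but we reach it only in time exponential in $k$.

Our rule is randomized and slower than Phragmms, and its linear-time test certifies factor 2 rather than $20/11$. It would be useful to derandomize it and to certify a factor below 2 in linear time.

## Appendix A. Network flow results

Given an assignment, draw an arc from each atom held by $x$ to each atom of $V_x$. *Shifting* along a simple path moves the holder of each atom but the last to the next atom. This frees the first atom, and only the holder of the last atom, if any, loses support.

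### Proof of Lemma 6

In $H$, let $T^+$ be the set of atoms with no path to a free atom. Let $T\subseteq T^+$ be those that also have no path to an atom held by a frozen $c$ with $t_c>0$. Paths of length zero count. No arc leaves $T$ or $T^+$. The maximality properties of $H$ imply:

- if $a\in A$ and $\varphi_a<20$, then $V_a\subseteq T$;
- $c\in F$ is trapped if and only if $V_c\subseteq T^+$.

In particular, every frozen member holding an atom of $T^+$ is trapped.

**Routes.** Call $o\in O$ *settled* if $Q_o$ is unowned and $o\in A$. Call it *live* if $Q_o$ is unowned and $o\notin A$. Live members lie outside $F\cup A$, and settled members are heirs. The numbers of owners, settled members and live members sum to $k$.

Choose pairwise disjoint *cores* $K_x\subseteq V_x$:

- a trapped owner $c$ of $Q$ takes $V_c\cap Q$;
- an untrapped owner $c$ of $Q$ takes strength 11 from $V_c\cap Q$;
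- a plain $a$ with target $Q$ takes strength $\lambda_a-11$ from $V_a\cap Q$, outside the owner's core, which is possible as $q_a\ge\lambda_a$;
- a settled $a$ takes $Q_a$.

All other cores are empty. No core meets the cell of a live member.

For each $x$, pair as many atoms of $H_x\setminus K_x$ as possible with atoms of $K_x\setminus H_x$, and regard each pair as an arc. Unpaired atoms of the first set are *terminal*, with total strength $(s(H_x)-s(K_x))^+$. Unpaired atoms of the second set are *spare*, with total strength $(s(K_x)-s(H_x))^+$.

These arcs have in-degree and out-degree at most one. Following them from each atom of a live cell gives its *route*. Following them from a spare atom gives an *idle route*. All these paths are disjoint, and each ends at a free or terminal atom.

Let $n_{ox}$ be the strength of the routes from $Q_o$ that end in $H_x$, counting one atom per route. Let $z_x$ be the strength of the idle routes that end in $H_x$.

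Only trapped owners, and settled members with $\varphi_a<20$, have spare atoms. Idle routes therefore stay in $T^+$ and end at active or trapped members. In particular, $\sum_xz_x$ equals the total spare strength.

**Claim.** For every $R\subseteq A$ there are numbers $\delta_o(R)\ge0$, summing to at most $g(R)-\sum_{a\in R}\varphi_a$, such that each live $o$ satisfies
$$20-\big(g(R+o)-g(R)\big)\le\sum_{a\in R}n_{oa}+\sum_{c\in F}(n_{oc}-t_c)^++\delta_o(R).\tag{4}$$

To prove this, obtain $H^0$ from $H$ by releasing the atoms of $A\setminus R$. When shifting along a route, we stop at its first released atom. We build two assignments from $H^0$.

For $H^1$, shift along all routes that end at members of $A\setminus R$, and give their first atoms to the corresponding live members.

For $H^2$, consider the members $x\in F\cup R$ with $V_x\subseteq T$. They are the only holders in $T$, and the frozen ones among them hold exactly 11. Augment their assignment to a maximum flow for capacities 11 on $F$ and 20 on $R$. All other members of $R$ already hold 20. So $H^2$ gives $R$ total support $g(R)$ and agrees with $H^0$ outside $T$.

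View assignments as matchings between atoms and slots, where a member has one slot per atom it receives. Shifting and augmenting keep the slots of $H^0$ matched. Thus the slots matched in $H^2$ but not in $H^1$ have strength $g(R)-\sum_{a\in R}\varphi_a$. Each slot of a live member starts a path in $H^1\triangle H^2$, which ends either at one of those slots or at an atom free in $H^2$. Let $\delta_o(R)$ be the strength of $o$'s paths of the first kind.

Fix $o$ and augment $H^2$ along its paths of the second kind. Now consider the routes that end at an atom free in $H$, or at a frozen $c$ with $t_c>0$. They avoid $T$ and the routes used for $H^1$. So $H^0,H^1,H^2$ agree on them, and they are still untouched. Shift along all of $o$'s routes to free atoms, and along strength $\min(n_{oc},t_c)$ of its routes to each frozen $c$, giving their first atoms to $o$.

Frozen members keep at least 11, the set $R$ keeps $g(R)$, and $o$ receives 20 minus the right side of (4). This proves the claim.

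**Averaging.** Take $R=\{a:p_a<p\}$ for an independent uniform $p\in[0,1]$. Then $\Pr(a\in R)=1/2$ and $\mathbb E g(R)=\sum_a\gamma_a$. By step 1, the left side of (4) has expectation at least $9-1/k$. All terms on the right are nonnegative, so this lower bound survives capping each frozen term at 9. Summing over the set $L$ of live members gives
$$9|L|-1\le\sum_{a\in A}\Big(\gamma_a-\frac{\varphi_a}2+\frac12\sum_on_{oa}\Big)+\sum_{c\in F}b_c,\qquad b_c=\sum_o\min\{9,(n_{oc}-t_c)^+\}.$$

Add 9 to the term of each owner and each settled member, which turns the left side into $9k-1$. Also add $z_x/2$ to the term of each $x$ and subtract half its spare strength, which leaves the total unchanged. We check that each resulting term is at most $\alpha_x$.

- *Active $a$.* The sum $z_a+\sum_on_{oa}$ is at most its terminal strength, and terminal minus spare strength equals $\varphi_a-s(K_a)$. So the term is at most $\gamma_a-s(K_a)/2$, plus 9 if $a$ is settled. In the latter case $s(K_a)=20$.
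- *Owner $c$.* Its terminal strength is at most $t_c$, so $b_c=0$. The term is 9 if $c$ is untrapped, and at most $9+(11+t_c-q_c)/2$ otherwise.
- *Untrapped non-owner $c$.* Here $z_c=0$, $t_c=2$ and $\sum_on_{oc}\le13$. With at most one positive summand, $b_c\le9$. With two or more, $b_c\le13-4=9$.
- *Trapped non-owner $c$.* Here $\sum_on_{oc}\le11+t_c-z_c$, so $b_c\le(11-z_c)^+$. Since $z_c\le13$, we get $b_c+z_c/2\le11$. ∎

### Proof of Lemma 7

Let $D=W\setminus(F\cup A)$. Starting from $H$, give each $x\in D$ strength 11, one atom at a time. Since $W$ is viable, there is always a path from $V_x$ to a free atom or to an atom whose holder has more than 11. Otherwise $x$ and the holders of the reachable atoms would violate (1). Shift along a shortest such path. Members holding more than 11 are then never moved, although they may lose atoms.

In the resulting assignment $H'$, each $x\in W$ holds $11+t'_x$ with $0\le t'_x\le9$. Moreover, $t'_x\le t_x$ on $F\cup A$, and
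$$\sum_{x\in F\cup A}(t_x-t'_x)\le11|D|,\qquad H'_x\subseteq H_x\ \text{ whenever }t'_x>0.\tag{5}$$
Now release atoms so that each member of $O\cap W$ holds exactly 11.

We build new disjoint routes, starting with a one-atom route at each atom of each cell $Q_o$ with $o\in O\setminus W$. For $x\in W\setminus O$, let $n_{ox}$ be the current strength of routes from $Q_o$ that end in $H'_x$.

While a route from some $Q_o$ ends at an atom held by some $b\in O\cap W$, extend it by an unused atom of $Q_b\setminus H'_b$. Each extension into $Q_b$ leaves from a different atom of $H'_b\setminus Q_b$. The available atoms therefore have strength greater than
$$s(Q_b\setminus H'_b)-s(H'_b\setminus Q_b)=9.$$
At most one $x$ has $n_{ox}\ge11$, and it holds strength at most 9 outside the routes. So we can always choose an atom that this $x$ does not hold. When the process ends,
$$n_{ox}\le\max\{11,\ s(H'_x\cap Q_o)\}.\tag{6}$$

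By shifting along its routes, $o$ can obtain $20-\sum_x(n_{ox}-t'_x)^+$ while every member of $W$ keeps at least 11. Since $W+o$ is not viable, this sum exceeds 9. Hence
$$9|O\setminus W|\le\sum_{x\in W\setminus O}b_x,\qquad b_x=\sum_o\min\{9,(n_{ox}-t'_x)^+\}.$$

If $t'_x=0$, or if at least two summands are positive, then $b_x\le11-t'_x$. This covers $x\in D$. Otherwise $b_x\le9$, and for active $x$ we also have $b_x\le\lambda_x-t'_x$, by (5) and (6). In all cases, $b_x\le\beta_x+(t_x-t'_x)$ for $x\in(F\cup A)\setminus O$.

Finally, charge 9 to each $x\in O\cap W$. This is at most $\beta_x$ if $x\in F\cup A$, and at most 11 if $x\in D$. Summing and using (5) gives $9k\le\sum_{x\in F\cup A}\beta_x+22|D|$. ∎

## Appendix B. Delayed proofs

*Proof of Lemma 8.* We drop the subscript $a$. Any random variable $Y\in[0,h]$ satisfies
$$2\,\mathbb E[(1-p)Y]\le2\,\mathbb EY-(\mathbb EY)^2/h,\tag{7}$$
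because for a given mean the left side is largest when $Y=h$ on the smallest values of $p$ and $Y=0$ elsewhere.

Put $x=\varphi-10$, so that $\rho=x^2/120\le1$. Applying (7) to $M$ gives $2\gamma\le15+x-x^2/20$. As $11-t=12-x$, part (a) follows.

For (b), put $u=20-q\in[0,9)$ and $\sigma=\mathbb E(M-q)^+$. Then $\lambda-t\le11-\sigma$, so it suffices to show
$$v:=2\gamma+\min(9,11-\sigma)-27\le\rho\,(7-u).$$

*Case $u\le3$.* We have $v\le x-3-x^2/20\le x^2/30=4\rho$, where the second inequality is $(x-6)^2\ge0$.

In the remaining cases, apply (7) separately to $\min(M,q)$ and $(M-q)^+$:
$$2\gamma\le2\varphi-\frac{(\varphi-\sigma)^2}{q}-\frac{\sigma^2}{u}.\tag{8}$$

*Case $u\ge7$.* By (8), $2\gamma\le q+2\sigma-\sigma^2/u$. Hence
$$v\le q+\sigma-\sigma^2/u-16\le q+u/4-16\le7-u\le\rho\,(7-u).$$

*Case $3<u<7$.* Let $\Delta=\varphi u/20-\sigma$. Then
$$\frac{(\varphi-\sigma)^2}{q}+\frac{\sigma^2}{u}=\frac{\varphi^2}{20}+\frac{20\Delta^2}{uq}\ge\frac{\varphi^2}{20}+\frac\Delta2-\frac{uq}{320}.$$
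Combine this with (8) and $\sigma/2+\min(9,11-\sigma)\le10$ to get
$$v-\rho\,(7-u)\le x\Big(1-\frac u{40}\Big)-\frac{(13-u)x^2}{120}-\frac{640+60u+u^2}{320}.$$
The maximum of the right side over all real $x$ is
$$\frac{u^3+53u^2-620u+1280}{320\,(13-u)}.$$
The numerator is convex on $[3,7]$ and takes the values $-76$ and $-120$ at the endpoints, so it is negative throughout. ∎
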